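\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\def\lra{\longrightarrow}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\bM{\overline{\mathcal M}}
\def\cM{\mathcal M}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cZ{\mathcal Z}
\def\fE{\mathfrak E}
\def\fJ{\mathfrak J}
\def\fP{\mathfrak P}
\def\bd{\mathbf d}
\def\ev{\mathrm{ev}}
\def\vd{\mathrm{vd}}
\def\vir{\mathrm{vir}}
\def\lt{\mathrm{lt}}
\def\RT{\mathrm{RT}}
\def\pf{\noindent{\it Proof:} }
\def\eop{\hfill$\square$\medskip}

\begin{document}

\title{Enumerative and Symplectic Invariants\\ of Grassmannians in All Genera}
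\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and Results}

Let $V$ be the Grassmannian of rank-$r$ quotients of $\C^w$, and assume that its dimension $n=r(w-r)$ is at least two. If $r=1$, then $V=\P^n$. Fix a compact Riemann surface $\Sigma$ of genus $g\ge2$ and general translates $\mu=(\mu_1,\ldots,\mu_N)$ of Schubert varieties of complex codimension at least two. Let $\cH_{\Sigma,d}(\mu)$ be the set of tuples $(u;y_1,\ldots,y_N)$, where $u\colon\Sigma\lra V$ is a simple holomorphic map of degree $d$ and $u(y_l)\in\mu_l$. If $d$ is large and the codimensions add up correctly, this set is finite. Its cardinality has a symplectic counterpart, the invariant $\RT_{g,d}(;\mu)$ of \cite{RT}, which is determined by the genus-zero theory. The two numbers are usually different, however large $d$ is.

The problem addressed by the gluing theory of \cite{Z1} is to describe the difference. It is computed in genus one for $\P^n$ in \cite{I}, in genus two for $\P^2$ and $\P^3$ in \cite{Z2}, and in genus three for $\P^2$ in \cite{Z3}; see also \cite{P}. In each case, the answer is a fixed finite combination of genus-zero intersection numbers, valid in all degrees. Each new case has required a separate study of the boundary strata. For the counts in $\P^n$ in which the marked points are also fixed, see \cite{L}.

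The same question arises if the complex structure is allowed to vary. Plane curves of every genus are counted in \cite{CH} and elliptic curves in $\P^n$ in \cite{V}. The genus-one comparison with Gromov--Witten invariants is carried out in \cite{Z5}. Reduced invariants are defined in all genera in \cite{CMMP} and, by different means, in \cite{X}. We know of no published comparison formula for the enumerative invariants of $\P^n$ that covers all $g$ and $n$, with either a fixed or a varying complex structure.

In this paper, we prove that a finite comparison formula exists in every genus, for every Grassmannian, and for every condition on the complex structure. No genericity is assumed of $\Sigma$.

Let $S\lra\bM_g$ be a finite representable morphism from an integral Deligne--Mumford stack whose image meets $\cM_g$. Let $N_{S,d}(\mu)$ be the number of isomorphism classes of tuples $(b;u;y_1,\ldots,y_N)$ such that $b\in S$ corresponds to a smooth curve $\Sigma_b$ and $(u;y_1,\ldots,y_N)\in\cH_{\Sigma_b,d}(\mu)$. We set this number to zero unless
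$$\sum_{l=1}^N(\mathrm{codim}\,\mu_l-1)=\dim S+wd-n(g-1).$$
If $S$ is a point, then $N_{S,d}(\mu)=|\cH_{\Sigma,d}(\mu)|$. If $S=\bM_g$, then $N_{S,d}(\mu)$ is the classical number of curves of genus $g$ and degree $d$ that meet the constraints.

Let $\sigma_1,\ldots,\sigma_p$ be the Schubert classes of codimension at least two. Given a lower bound $d_1$ on the degree, put
$$\mathbf N_S=\sum_{d\ge d_1}\ \sum_{N_1,\ldots,N_p\ge0}
N_{S,d}\big(\sigma_1^{N_1},\ldots,\sigma_p^{N_p}\big)\,q^d\prod_{i=1}^p\frac{t_i^{N_i}}{N_i!}.$$
On a space of stable maps with universal curve $\pi$ and universal map $\ev$, let $\kappa=\sum_it_i\,\pi_*\ev^*\sigma_i$. A \emph{Gromov--Witten series of genus $h$} is a series
$$\sum_{d\ge0}q^d\int_{[\bM_{h,k}(V,d)]^{\vir}}e^{\kappa}\,\eta\prod_{i=1}^k\psi_i^{a_i}\,\ev_i^*\theta_i,$$
where $\theta_i\in H^*(V;\Q)$ and $\eta$ is pulled back from $H^*(\bM_{h,k};\Q)$. We take $\eta=1$ if $(h,k)$ is unstable. Each factor of $\pi_*\ev^*\sigma_i$ amounts to an additional marked point mapped to $\sigma_i$. Let $\Phi_S$ be the series with $h=g$, $k=0$, and $\eta$ dual to the pushforward of $[S]$. If $S$ is a point, the coefficients of $\Phi_S$ are the invariants $\RT_{g,d}(;\mu)$; see \cite{LT}.

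\begin{thm}\label{main_thm}
For every Grassmannian $V$ and every $g\ge2$, there exist $d_1\in\mathbb Z^+$ and finitely many series $\Psi_1,\ldots,\Psi_K$ with the following properties.\\
(1) Each $\Psi_i$ is a monomial in $q,t_1,\ldots,t_p$ times a product of Gromov--Witten series of genera less than $g$.\\
(2) For every $S$ as above, there exist $c_1(S),\ldots,c_K(S)\in\Q$ such that
$$\mathbf N_S=\Phi_S+\sum_{i=1}^Kc_i(S)\,\Psi_i.$$
(3) If $S$ is a point, only products of genus-zero series are needed in (2).
\end{thm}

Thus, for every Riemann surface, the difference between the symplectic and enumerative invariants is given by a single finite formula in the genus-zero theory. For $S=\bM_g$ and $V=\P^3$, the theorem reduces the enumeration of space curves of genus $g$, in all large degrees at once, to Gromov--Witten theory and finitely many constants. These constants are in turn fixed by finitely many counts.

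\begin{crl}\label{finite_crl}
There exists $d_2$, depending only on $V$ and $g$, with the following properties.\\
(1) Every number $N_{S,d}(\mu)$ with $d\ge d_1$ is a linear combination of the numbers $N_{S,d'}(\mu')$ with $d_1\le d'\le d_2$, with coefficients independent of $S$.\\
(2) The space $\cM_g$ is a finite union of constructible sets, on each of which all the functions $\Sigma\lra|\cH_{\Sigma,d}(\mu)|$ with $d\ge d_1$ are constant.
\end{crl}

The proof also applies to curves with prescribed singularities or tangencies. For rational curves, a method for such counts is developed in \cite{Z4}.

\begin{thm}\label{jet_thm}
Suppose $g\ge0$, $k\ge1$, and $m\ge0$. Let $Y$ be an irreducible closed substack of the stack of smooth $k$-pointed curves of genus $g$ with an $m$-jet of a map to $V$ at each marked point. The generating series for the numbers of simple maps of sufficiently large degree that meet general Schubert constraints and whose jets lie in $Y$ is a polynomial, over $\Q[q,t_1,\ldots,t_p]$, in Gromov--Witten series of genera at most $g$.
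\end{thm}

These results are counterparts, for maps, of the existence of universal polynomials counting singular hypersurfaces \cite{Tz,KST,R}. We obtain the constants $c_i(S)$ as intersection numbers on spaces of maps of bounded degree. We do not find a closed formula for them, nor a bound on $d_2$. They do depend on the complex structure: in genus three, the plane counts detect hyperflexes \cite{Z3}. Homogeneous manifolds other than Grassmannians are not treated here.

\subsection{Summary}

The difference between the two invariants is carried by stable maps with nodal domains. The singularities of the moduli space at such maps can be very complicated, and we make no attempt to resolve them. We show instead that they are \emph{finitely determined}. Call a component of the domain heavy if its degree is large. Up to smooth factors, the germ of the moduli space at a map depends only on the domain, on the restriction of the map to the light components, and on jets of bounded order at the special points of the heavy ones. In particular, it does not depend on the heavy degrees. This is Proposition~\ref{local_prp}. It is in the spirit of the local equations of \cite{HL} and of the finite-dimensional models of arc spaces in \cite{GK}.

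It follows that every boundary contribution is the closure of a locus defined by a condition on jets, and that this condition does not depend on the heavy degrees. We then eliminate the jets one coordinate at a time and compare what remains with a virtual class. Both operations produce new boundary terms of the same kind, but with more nodes. The process stops because maps with many nodes form a locus of high codimension.

Section~\ref{space_sec} introduces the relevant spaces of maps. Section~\ref{comp_sec} proves the comparison at the level of Chow groups, in Theorem~\ref{class_thm}, and deduces the statements above. Section~\ref{tech_sec} contains the proof of finite determinacy.

\subsection{Fundamental Notation}

All Chow groups have rational coefficients. We identify a map $u\colon C\lra V$ with a pair $(E,s)$, where $E$ is a rank-$r$ bundle on $C$ and $s$ is a $w$-tuple of sections generating $E$. The degree of $u$ is the degree of $E$. The projection from any family of curves to its base is denoted by $\pi$.

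A bundle $E$ on a smooth connected curve is \emph{$\lambda$-positive} if $H^1(E(-D))=0$ for every effective divisor $D$ of degree at most $\lambda$. This is an open condition. A bundle on a component of a nodal curve is $\lambda$-positive if its pullback to the normalization is.

A globally generated bundle $F$ on a connected nodal curve of arithmetic genus $h$ contains a trivial subsheaf of full rank on every component. Hence
\begin{equation}\label{gg_e}
h^1(F)\le h\cdot\mathrm{rk}\,F,\qquad h^0(F)\le\deg F+\mathrm{rk}\,F.
\end{equation}

\section{Spaces of Stable Maps}\label{space_sec}

Fix $(g,k)$, with $k\ge1$ or $g\ge2$, and an integer $c\ge0$. The virtual dimension of $\bM_{g,k}(V,d)$ is
$$\vd(d)=wd+(n-3)(1-g)+k.$$
We will compute classes of dimension $\vd(d)-c$. A constructible subset of $\bM_{g,k}(V,d)$ is \emph{negligible} if its dimension is smaller than this number.

\subsection{Negligible Loci}

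\begin{lmm}\label{dim_lmm}
(1) The maps whose domains have more than $\delta_0=ng+c$ nodes form a negligible set.\\
(2) For every $\lambda$, there exists $\ell$ such that, for all $d$, the maps having a component of degree at least $\ell$ on which $E$ is not $\lambda$-positive form a negligible set.
\end{lmm}

\pf (1) Pointed curves with exactly $\delta$ nodes form a stack of dimension $3g-3+k-\delta$. By (\ref{gg_e}), the maps from a fixed curve depend on at most $h^0(u^*TV)\le wd+n$ parameters. The sum of the two numbers is $\vd(d)+ng-\delta$.

(2) By (1), we may assume that there are at most $\delta_0$ nodes. All constants below depend only on $V,g,k,c,\lambda$. Maps of degree $e$ from a fixed smooth curve depend on at most $we+n$ parameters. It suffices to show that those which are not $\lambda$-positive depend on at most $(w-1)e+\mathrm{const}$ parameters.

By Serre duality, for such a map $E$ has a quotient line bundle $A$ of degree at most $2g-2+\lambda$. The surjections $\cO^w\lra A$ depend on a bounded number of parameters. Fix one, with kernel $M$. The map is then determined by the quotient $M\lra E'=\ker(E\lra A)$, whose kernel is $F=\ker(\cO^w\lra E)$. The tangent space to the corresponding Quot scheme is $H^0(F^*\otimes E')$. The bundle $F^*$ is globally generated, and so is $M\otimes A$ by the Koszul complex. Thus, $F^*\otimes E'\otimes A$ is globally generated. Since $A$ has a nonzero section and
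$$\deg(F^*\otimes E')=(r-1)e+(w-r)(e-\deg A)\le(w-1)e,$$
the required bound follows from (\ref{gg_e}).\eop

\subsection{Types and Standard Series}

\begin{dfn}
A \underline{type} $\tau$ consists of\\
(1) the dual graph of a connected $k$-pointed nodal curve of arithmetic genus $g$;\\
(2) a division of its vertices into \underline{heavy} and \underline{light} ones;\\
(3) a degree $d_v\ge0$ for each light vertex $v$.
\end{dfn}

Let $g_v$ be the genus of the vertex $v$ and $k_v$ its valence, including the legs. Put
$$P_\tau=\prod_{v~\mathrm{heavy}}\big(\bM_{g_v,k_v}\times V^{k_v}\big),$$
where $\bM_{0,1}$ and $\bM_{0,2}$ are taken to be points. Let
$$B_\tau\subset P_\tau\times\prod_{v~\mathrm{light}}\bM_{g_v,k_v}(V,d_v)$$
be the closed substack on which the two halves of each edge determine the same point of $V$. A \emph{base} of type $\tau$ is a proper Deligne--Mumford stack $B$ with a morphism to $B_\tau$.

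Let $\bd=(d_v)$ be a tuple of degrees for the heavy vertices. We write $\bd\ge\ell$ if all these degrees are at least $\ell$, and $|\bd|$ for the sum of the degrees of all vertices, heavy and light. Put
$$\bM(\bd)=\prod_{v~\mathrm{heavy}}\bM_{g_v,k_v}(V,d_v),\qquad M_B(\bd)=B\times_{P_\tau}\bM(\bd).$$
Joining the curves along the edges defines a proper morphism
$$\xi\colon M_B(\bd)\lra\bM_{g,k}(V,|\bd|).$$
We write a point of $M_B(\bd)$ as $(b,C,E,s)$, where $C$ is the disjoint union of the curves at the heavy vertices. Let $x$ be the divisor of marked points of $C$. A class on $M_B(\bd)$ is \emph{tautological} if it is a polynomial in the $\psi$-classes at the points of $x$ and in Chern classes of bundles on $B$. We use the same polynomial for all $\bd$.

Let $\Delta$ be the diagonal of the smooth stack $P_\tau$. For $\beta\in A_*(B)$, put
$$\rho^!\beta=\Delta^!\big(\beta\times[\bM(\bd)]^{\vir}\big)\in A_*(M_B(\bd)).$$

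\begin{dfn}
A \underline{standard series} of type $(\tau,\ell)$ is a series
$$\sum_{\bd\ge\ell}q^{|\bd|}\,\xi_*\big(\psi^a\cap\rho^!\beta\big),$$
where $\beta\in A_*(B_\tau)$ and the monomial $\psi^a$ in the $\psi$-classes at $x$ do not depend on $\bd$, and the term of degree $|\bd|$ has dimension $\vd(|\bd|)-c$.
\end{dfn}

A \emph{refinement} of $\tau$ is obtained by replacing each heavy vertex $v$ with the dual graph of a $k_v$-pointed nodal curve of genus $g_v$, in such a way that at least one edge is added. The vertices of these graphs are called \emph{new}, even if the graph is a single vertex. A type $\tau'$ is \emph{subordinate} to $\tau$ if its graph is a refinement of $\tau$ and the light vertices of $\tau$ remain light with the same degrees.

In this case, gluing and stabilization give a morphism $B_{\tau'}\lra B_\tau$. If $B'=B\times_{B_\tau}B_{\tau'}$, there is a finite gluing morphism
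\begin{equation}\label{glue_e}
M_{B'}(\bd')\lra M_B(\bd),
\end{equation}
where $d_v$ is the sum of the degrees of the new vertices replacing $v$. Tautological classes pull back to tautological classes. Fix the refinement $\Gamma'$, let the degrees of its new vertices vary, and restrict to the locus where the curves at the new vertices are smooth. The morphisms (\ref{glue_e}) then form an \'etale cover of the stratum of $M_B(\bd)$ on which $C$ has the dual graph prescribed by $\Gamma'$. Its degree is $|\mathrm{Aut}\,\Gamma'|$, where automorphisms fix the points of $x$.

\subsection{Conditions on Jets}\label{jet_sub}

Fix $m\ge0$ and put $Z=(m+1)x$. Let $\fJ_m(B)$ be the stack of triples consisting of a point $b\in B$, a \emph{smooth} pointed curve $C$, and a morphism $Z\lra V$, such that $C$ and the images of its marked points agree with the image of $b$ in $P_\tau$. For $m\ge1$, the projection $\fJ_m(B)\lra\fJ_{m-1}(B)$ is an affine bundle modeled on
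\begin{equation}\label{tower_e}
\bigoplus_{x_i\in x}(T_{x_i}^*C)^{\otimes m}\otimes\ev_i^*TV.
\end{equation}
Let $M_B^\circ(\bd)\subset M_B(\bd)$ be the open substack on which $C$ is smooth and $H^1(E(-Z))=0$. Taking jets gives a morphism $j\colon M_B^\circ(\bd)\lra\fJ_m(B)$.

\begin{lmm}\label{jet_lmm}
The morphism $j$ is smooth. For every $\lambda$, there exists $\ell=\ell(\tau,m,\lambda)$ such that, if $\bd\ge\ell$, every fiber of $j$ is irreducible and contains a map that is $\lambda$-positive on each component of $C$.
\end{lmm}

\pf The jets determine a bundle on $Z$. Bundles $E$ on $C$ of the given degrees, with an identification of $E|_Z$ with this bundle, form a smooth irreducible stack, and they are unobstructed in families of curves. Where $H^1(E(-Z))=0$, the tuples $s$ extending the jets form an affine bundle over this stack. This gives smoothness and the irreducibility of the nonempty fibers.

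For large degrees, take $E$ to be a direct sum of line bundles of nearly equal degrees on each component. It is $\lambda$-positive. The tuples of vectors that fail to span a fiber of $E$ have codimension $w-r+1\ge2$. Thus, a general $s$ extending the jets generates $E$.\eop

Choose $\ell_0(\tau,m)$ so that Lemma~\ref{dim_lmm}(2) and Lemma~\ref{jet_lmm} both hold with $\lambda=\deg Z+2$. For $\bd\ge\ell_0(\tau,m)$, the points outside $M_B^\circ(\bd)$ at which $C$ is smooth have negligible image under $\xi$. If $Y\subset\fJ_m(B)$ is an integral closed substack, let
$$Y(\bd)\subset M_B(\bd)$$
be the closure of $j^{-1}(Y)$. It is integral. These are the cycles we wish to compute.

\section{The Comparison Theorem}\label{comp_sec}

\subsection{Two Relations}\label{rel_sub}

Fix $\tau$, $m$, and $\ell\ge\ell_0(\tau,m)$, and assume that $\bd\ge\ell$.

\medskip\noindent
{\it The cone relation.} Suppose $B$ is integral and $Y=\fJ_m(B)$ is nonempty. Let $\fP$ be the stack of triples $(C,E,e)$, where $C$ is a disjoint union of prestable curves, one for each heavy vertex, $E$ is a rank-$r$ bundle, and $e$ is a $w$-tuple generating $E|_x$. This stack is smooth. It is flat over $P_\tau$, since stabilization of prestable curves is flat \cite{B}. Put $\fP_B=B\times_{P_\tau}\fP$.

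The space $M_B(\bd)$ is open in the stack of tuples of sections $s$ over $\fP_B$ with $s|_x=e$. It has the relative obstruction theory $R\pi_*E(-x)^{\oplus w}$. Let $\fE$ be the associated vector bundle stack and $\cZ(\bd)$ the cycle of the relative intrinsic normal cone in $\fE$ \cite{BF}.

We use three standard facts. The obstruction theory relative to the stack of bundles gives the usual virtual class \cite{CKM}. Virtual pullbacks are functorial and commute with Gysin maps \cite{M}. Flat pullback to a vector bundle stack is an isomorphism on Chow groups \cite{Kr}; we denote its inverse by $0^!$. Together they give $\rho^![B]=0^!\cZ(\bd)$.

The morphism $M_B^\circ(\bd)\lra\fP_B$ is smooth, and so the cone is all of $\fE$ over $M_B^\circ(\bd)$. Let $\partial\cZ(\bd)$ be the part of $\cZ(\bd)$ supported outside of $M_B^\circ(\bd)$, and put $\partial(\bd)=0^!\partial\cZ(\bd)$. Then
\begin{equation}\label{cone_e}
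[Y(\bd)]=\rho^![B]-\partial(\bd).
\end{equation}

\medskip\noindent
{\it The divisor relation.} Suppose each bundle $\ev_i^*TV$ has a complete flag of subbundles over $B$. By (\ref{tower_e}), the projection to $\fJ_0(B)$ then factors as
\begin{equation}\label{tower2_e}
\fJ_m(B)=\fJ^{(\nu)}\lra\fJ^{(\nu-1)}\lra\cdots\lra\fJ^{(0)}=\fJ_0(B).
\end{equation}
Each arrow is an affine bundle modeled on a line bundle, which is a product of a power of a cotangent line and a line bundle on $B$. The \emph{height} of $Y$ is the smallest $i$ such that $Y$ is pulled back from $\fJ^{(i)}$.

Suppose $Y$ has height $i>0$. Let $\Lambda$ be the line bundle modeling $\fJ^{(i)}\lra\fJ^{(i-1)}$, and let $Y'$ be the preimage in $\fJ_m(B)$ of the closure of the image of $Y$ in $\fJ^{(i-1)}$. Then $Y$ is a prime divisor in $Y'$. Over a dense open subset of its image in $\fJ^{(i-1)}$, it is cut out by a monic polynomial, of some degree $f$, in the fiber coordinate. This polynomial is a well-defined rational section $F$ of $\Lambda^{\otimes f}$ on $Y'$. We have
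$$\mathrm{div}\,F=[Y]+\sum_\alpha m_\alpha[Y_\alpha],$$
where $Y'$ and all $Y_\alpha$ have height less than $i$. This is the usual way of reducing cycles invariant under a solvable group; compare \cite{Br}.

The bundle $\Lambda$ extends to $M_B(\bd)$, with tautological first Chern class. Let $\cZ(\bd)$ now be the divisor of $j^*F$ on $Y'(\bd)$, and let $\partial(\bd)=\partial\cZ(\bd)$ be its part outside of $M_B^\circ(\bd)$. Then
\begin{equation}\label{div_e}
[Y(\bd)]=f\,c_1(\Lambda)\cap[Y'(\bd)]-\sum_\alpha m_\alpha[Y_\alpha(\bd)]-\partial(\bd).
\end{equation}

\subsection{The Boundary Terms}

Let $\tau'$ be subordinate to $\tau$, and put $B'=B\times_{B_\tau}B_{\tau'}$. For a point of $M_{B'}(\bd')$, let $C$ be the curve of its image under (\ref{glue_e}). Let $C^{\lt}\subset C$ be the union of the curves at the new light vertices and of the nodes corresponding to the new edges. Denote by $U_\lambda(\bd')\subset M_{B'}(\bd')$ the open substack on which the curves at all new vertices are smooth and $E$ is $\lambda$-positive on the heavy ones.

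If $\lambda$ is at least the largest valence, the restriction homomorphism
\begin{equation}\label{obs_e}
H^1\big(C,E(-x)\big)\lra H^1\big(C^{\lt},E(-x)\big)
\end{equation}
is an isomorphism on $U_\lambda(\bd')$. Its target depends only on the image of the point in $B'$.

The next proposition is the finite determinacy statement. It is proved in Section~\ref{tech_sec}.

\begin{prp}\label{local_prp}
There exist $m'$ and $\lambda$, depending only on $\tau$, $\tau'$, and $m$, with the following property. Suppose $p_1\in U_\lambda(\bd_1')$ and $p_2\in U_\lambda(\bd_2')$ have the same image in $\fJ_{m'}(B')$. Then there exist a stack $R$, a point $z\in R$, and smooth morphisms $\alpha_i\colon R\lra M_B(\bd_i)$, taking $z$ to the images of $p_i$, such that\\
(1) $\alpha_1$ and $\alpha_2$ induce the same morphism to $B$, the same family of pointed curves, the same $m$-jets at $x$, and isomorphic sheaves $R^1\pi_*E(-Z)$;\\
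(2) there is a vector bundle $K$ on $R$ with smooth surjections $K\lra\alpha_i^*\fE$ under which the two relative normal cones pull back to the same cone;\\
(3) the two homomorphisms $K_z\lra H^1(C^{\lt},E(-x))^{\oplus w}$ induced by (2) and (\ref{obs_e}) are equal.
\end{prp}

\begin{prp}\label{bdry_prp}
Let $\partial(\bd)$ be as in (\ref{cone_e}) or (\ref{div_e}). Let $\gamma$ be a tautological class such that $\gamma\cap\partial(\bd)$ has dimension $\vd(|\bd|)-c$. Then $\sum_{\bd\ge\ell}q^{|\bd|}\xi_*(\gamma\cap\partial(\bd))$ is a finite linear combination of series
$$\sum_{\bd'\ge\ell'}q^{|\bd'|}\,\xi_*\big(\gamma'\cap[Y_1(\bd')]\big)$$
with terms of the same codimension $c$. Here $\tau'$ is subordinate to $\tau$, $Y_1\subset\fJ_{m'}(B_1)$ is an integral closed substack for a base $B_1$ of type $\tau'$, $\gamma'$ is tautological, and $\ell'\ge\ell_0(\tau',m')$. The triples $(\tau',m',\ell')$ lie in a finite set depending only on $(\tau,m,\ell)$.
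\end{prp}

\pf (1) A component of $\partial\cZ(\bd)$ whose image under $\xi$ is negligible contributes zero. By the choice of $\ell_0$ and Lemma~\ref{dim_lmm}(1), we need only consider the components whose generic points lie over the stratum of a refinement $\Gamma'$ with at most $\delta_0$ edges. There are finitely many such refinements. Fix one of them.

(2) For each type $\tau'$ with graph $\Gamma'$, take $m'$ and $\lambda$ as in Proposition~\ref{local_prp}. Increase $\lambda$, if necessary, so that $U_\lambda(\bd')\subset M_{B'}^\circ(\bd')$ for jets of order $m'$. Choose $\ell(\tau')\ge\max(\ell,\ell_0(\tau',m'))$ so that Lemma~\ref{dim_lmm}(2) holds for $\lambda$ and Lemma~\ref{jet_lmm} holds for $(\tau',m',\lambda)$.

The set of all assignments of degrees to the new vertices is a finite disjoint union of boxes $\{\bd'\ge\ell'\}$, each associated with a type $\tau'$ and a bound $\ell'\ge\ell(\tau')$. To see this, first declare all new vertices heavy and remove the corresponding box. What remains is a finite disjoint union of sets on each of which some of the degrees are fixed and the others are bounded below. Declare the former light, raise the lower bound as required by the resulting type, and repeat. The process ends because the number of heavy vertices drops each time.

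Since $\ell'\ge\ell$, the condition $\bd\ge\ell$ holds either on all of a box or nowhere on it. Fix a box on which it holds. The components lying over the complement of $U_\lambda(\bd')$ in the labeled stratum have negligible image and can be discarded. By Lemma~\ref{jet_lmm}, $j$ maps $U_\lambda(\bd')$ smoothly, with irreducible fibers, onto the open substack of $\fJ_{m'}(B')$ on which the new light curves are smooth.

(3) Consider the divisor relation. Let $\alpha_1,\alpha_2$ be as in Proposition~\ref{local_prp}. By part (1) of that proposition, the preimages of $M_B^\circ(\bd_i)$ in $R$ are equal, and so are the two jet morphisms on them. Closures and divisors of rational sections commute with smooth pullback. Therefore,
$$\alpha_1^*\cZ(\bd_1)=\alpha_2^*\cZ(\bd_2).$$
The two morphisms also induce the same stratification of $R$ by dual graphs.

For an integer $\epsilon\ne0$, take the components of $\cZ(\bd)$ with coefficient $\epsilon$ whose generic points lie in the stratum of $\Gamma'$. Let $W_\epsilon(\bd')\subset U_\lambda(\bd')$ be the preimage of their union. By the above, whether $p$ lies in $W_\epsilon(\bd')$ depends only on $j(p)$, and not even on $\bd'$. Since $j$ is open, $W_\epsilon(\bd')$ is the preimage of a closed subset of the image of $j$ which is independent of $\bd'$.

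Let $Y_1$ run over the closures in $\fJ_{m'}(B')$ of the irreducible components of this subset. The closures of the components of $W_\epsilon(\bd')$ are then the stacks $Y_1(\bd')$. Push forward by (\ref{glue_e}), multiply by $\epsilon/|\mathrm{Aut}\,\Gamma'|$, and sum over $\epsilon$, the boxes, and $\Gamma'$. The projection formula gives the claim, with $B_1=B'$.

(4) Consider the cone relation. The complex $R\pi_*(E(-x)|_{C^{\lt}})^{\oplus w}$ is pulled back from $B_{\tau'}$. There it has a resolution $[F^0\lra F^1]$ by vector bundles, since the light curves carry a relatively ample line bundle. Restriction to $C^{\lt}$ gives a smooth surjection
$$\fE\lra[F^1/F^0]$$
over all of $M_{B'}(\bd')$. By (\ref{obs_e}), it is a gerbe over $U_\lambda(\bd')$.

Thus, an integral closed substack of $\fE$ over $U_\lambda(\bd')$ is pulled back from $[F^1/F^0]$. It determines an $F^0$-invariant integral closed substack of the total space of $F^1$. Smooth pullback commutes with closure, and so the closures of the two substacks over $M_{B'}(\bd')$ have the same image under $0^!$.

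We now argue as in (3), using parts (2) and (3) of Proposition~\ref{local_prp}. The resulting substacks of $F^1$ are preimages of substacks of $\fJ_{m'}(F^1)=\fJ_{m'}(B')\times_{B'}F^1$ that are independent of $\bd'$. Let $B_1=\P(F^1\oplus\cO)$, and let $Y_1$ run over their closures in $\fJ_{m'}(B_1)$. The intersection of a cycle in $F^1$ with the zero section is the pushforward of its closure capped with the top Chern class of the universal quotient bundle \cite[Proposition 3.3]{F}. This class is tautological, and the claim follows.

The triples $(\tau',m',\ell')$ were chosen in (1) and (2), without reference to $B$, $Y$, or $\gamma$.\eop

\subsection{The Formula in Chow Groups}

\begin{thm}\label{class_thm}
For every $\tau$, $m$, and $\ell\ge\ell_0(\tau,m)$, there exists a finite set $\mathcal S$ of pairs $(\tau',\ell')$, with each $\tau'$ equal or subordinate to $\tau$, with the following property. Suppose $B$ is a base of type $\tau$, $Y\subset\fJ_m(B)$ is an integral closed substack, and $\gamma$ is a tautological class such that $\gamma\cap[Y(\bd)]$ has dimension $\vd(|\bd|)-c$. Then
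\begin{equation}\label{series_e}
\sum_{\bd\ge\ell}q^{|\bd|}\,\xi_*\big(\gamma\cap[Y(\bd)]\big)
\end{equation}
is a finite sum of standard series with types in $\mathcal S$.
\end{thm}

\pf We use descending induction on the number of edges of $\tau$. If it exceeds $\delta_0$, then (\ref{series_e}) vanishes by Lemma~\ref{dim_lmm}(1). Otherwise, Proposition~\ref{bdry_prp} and the inductive hypothesis show that the boundary terms in (\ref{cone_e}) and (\ref{div_e}) contribute standard series. Their types lie in a finite set depending only on $(\tau,m,\ell)$. Let $\mathcal S$ consist of this set and $(\tau,\ell)$.

Replace $B$ by the product over $B$ of the flag bundles of the bundles $\ev_i^*TV$, and replace $Y$ by its preimage. Multiply $\gamma$ by a polynomial in Chern classes of degree one on the fibers. This does not change (\ref{series_e}), and the tower (\ref{tower2_e}) is now defined.

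By (\ref{div_e}) and induction on the height, we may assume that $Y$ has height zero. The stack $\fJ_0(B)$ is a gerbe over an open substack of $B$. After replacing $B$ by the closure of the image of $Y$, we thus have $Y=\fJ_m(B)$. By (\ref{cone_e}), it remains to consider $\gamma\cap\rho^![B]$. Write $\gamma=\sum_a\psi^a\gamma_a$, with $\gamma_a$ pulled back from $B$. The operation $\rho^!$ commutes with Chern classes and with proper pushforward. We therefore obtain standard series of type $(\tau,\ell)$, in which $\beta$ is the pushforward of $\gamma_a\cap[B]$ to $B_\tau$.\eop

\subsection{Enumerative Consequences}

We first pass from standard series to numbers. Under $\xi$, the class $\kappa$ pulls back to a sum of classes $\kappa_v$, one for each vertex. Let $\kappa^{\lt}$ be the sum over the light vertices and $d^{\lt}$ their total degree. The integral of $e^\kappa$ over a standard series is
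\begin{equation}\label{number_e}
q^{d^{\lt}}\int_\beta e^{\kappa^{\lt}}\prod_{v~\mathrm{heavy}}\Omega_v .
\end{equation}
Here $\Omega_v$ is the series of cohomology classes on $\bM_{g_v,k_v}\times V^{k_v}$ dual to the pushforward of
$$\sum_{d\ge\ell}q^d\,\psi^{a_v}e^{\kappa_v}\cap[\bM_{g_v,k_v}(V,d)]^{\vir}.$$

In a K\"unneth basis, the components of $\Omega_v$ are Gromov--Witten series of genus $g_v$ with the terms of degree less than $\ell$ removed. The removed terms are polynomials in $q$ and $t$, since each class $\pi_*\ev^*\sigma_i$ has positive degree. For the same reason, $e^{\kappa^{\lt}}$ is a polynomial in $t$. The exponent $a$ is bounded in terms of $\tau$ and $c$, because $\dim\beta\le\dim B_\tau$. We conclude that, for given $(\tau,\ell)$, all the series (\ref{number_e}) lie in the span of finitely many products of a monomial in $q,t$ with Gromov--Witten series. The genera of these series are those of the heavy vertices of $\tau$.

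Next, let $\tau_0$ be the type with one heavy vertex and no edges. Suppose $B\lra B_{\tau_0}$ is finite and representable, $Y\subset\fJ_m(B)$ is integral and closed, and $c$ is defined by $\dim Y(d)=\vd(d)-c$. For $d\ge\ell_0(\tau_0,m)$, we claim that
\begin{equation}\label{enum_e}
\sum_dq^d\int_{[Y(d)]}e^\kappa
\end{equation}
is the generating series for the numbers of simple maps from smooth curves that satisfy the condition $Y$ and meet general constraints.

A general element of $Y(d)$ is $(\deg Z+2)$-positive. On this locus, with the jets fixed, evaluation at two distinct unmarked points is smooth. The condition that the two images agree thus has codimension $n\ge2$. Hence a general map identifies only finitely many pairs of points and is simple. The maps from smooth curves that lie outside of $M_B^\circ(d)$ form a set of dimension less than $\dim Y(d)$, and so does the boundary of $Y(d)$. The claim now follows from Kleiman's transversality theorem \cite{Kl}, applied to the evaluation morphism on the $N$-fold fiber product of the universal curve.

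\medskip\noindent
{\it Proof of Theorem~\ref{jet_thm}:} Apply Theorem~\ref{class_thm} with $B=B_{\tau_0}$ and $\gamma=1$, and use (\ref{number_e}) and (\ref{enum_e}).\eop

\noindent
{\it Proof of Theorem~\ref{main_thm}:} Take $k=m=0$, $B=S$, and $Y=\fJ_0(S)$. The number $c=3g-3-\dim S$ takes finitely many values. Let $d_1$ be at least $\ell_0(\tau_0,0)$ for each of them. By (\ref{enum_e}) and (\ref{cone_e}), the series $\mathbf N_S$ differs from $\Phi_S$ by the terms of $\Phi_S$ of degree less than $d_1$ and by the integral of $e^\kappa$ over the boundary terms. The former make up a polynomial of bounded degree. To the latter we apply Proposition~\ref{bdry_prp}, Theorem~\ref{class_thm}, and (\ref{number_e}). This gives (2), with a list $\Psi_1,\ldots,\Psi_K$ independent of $S$.

It remains to bound the genera. Suppose a type $\tau'$ in the proof of Proposition~\ref{bdry_prp} has a heavy vertex of genus $g$. The rest of the curve then consists of rational trees, on which $E$ is globally generated. Thus, $H^1(C,E)=0$ on $U_\lambda(d')$. Near such points, $M_S(d)\lra\fP_S$ is smooth, and the components of the cone lie over the components of $\fP_S$. By flatness, each component of $\fP_S$ dominates $S$, and so its generic curve is smooth. Therefore, $\tau'$ does not contribute to $\partial(d)$.

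Passing to subordinate types does not raise the largest genus of a heavy vertex. This proves (1). If $S$ is a point, every graph that occurs has one vertex of genus $g$, and all other vertices have genus zero. We have just seen that the former is light, which proves (3).\eop

\noindent
{\it Proof of Corollary~\ref{finite_crl}:} Since $H^*(\bM_g;\Q)$ is finite-dimensional, all the series $\mathbf N_S$ lie in one finite-dimensional vector space. For $d_2$ large, truncation at degree $d_2$ in $q$ is injective on this space. A left inverse of the truncation gives (1). Each function $\Sigma\lra|\cH_{\Sigma,d}(\mu)|$ is constructible, and only finitely many of them with $d\le d_2$ are nonzero. Thus, (2) follows from (1).\eop

\section{Technical Issues}\label{tech_sec}

We now prove Proposition~\ref{local_prp}. Throughout this section, $C$ is a curve with the dual graph prescribed by $\tau'$. The terms heavy and light refer to its components, i.e.\ to the new vertices of $\tau'$.

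\subsection{Extension of Sections}

Consider the points $(C,G,e)$ of $\fP$ such that $G$ is trivial on the normalization of each heavy component and is globally generated, of the prescribed degree, on each light one. They form a bounded family. Let $y$ denote a divisor consisting of one smooth unmarked point on each heavy component.

Choose finitely many affine schemes $T$, smooth over the stack of tuples $(C,G,e,y)$, so that every member of this family occurs in one of them for some $y$. We arrange that the locus $T_0\subset T$ of curves with the given dual graph is closed, that the components of the curves over $T_0$ are labeled, and that every labeling occurs. Let $I$ be the ideal of $T_0$, $\cC\lra T$ the family of curves, and $\cE$ the bundle on $\cC$.

The homomorphisms $R^1\pi_*\cE(-Z)\lra R^1\pi_*\cE(iy-Z)$ are surjective, and their kernels form an increasing chain. Choose $m_1$ so that the chain is constant for $i\ge m_1$. Put
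$$\cE_0=\cE(m_1y),\qquad\cF=\cE_0(-Z).$$
Then $R^1\pi_*\cF\lra R^1\pi_*\cF(iy)$ is an isomorphism for all $i\ge0$.

Let $\phi\colon K^0\lra K^1$ be a homomorphism of vector bundles on $T$ that computes the cohomology of $\cF$ after any base change. By the Artin--Rees lemma, there exists $N_0\ge1$ such that
\begin{equation}\label{ar_e}
I^{N_0}K^1\cap\phi(K^0)\subset\phi(IK^0).
\end{equation}
We take the same $m_1$ and $N_0$ for all the charts $T$. Both properties persist under smooth base change.

\begin{lmm}\label{ext_lmm}
Suppose $T'\lra T$ is smooth and $t_0\in T'$ is a point over $T_0$, with fiber $C$. Let $D$ be a relative effective divisor on the family over $T'$ which meets $C$ only at smooth unmarked points of the heavy components. After shrinking $T'$ around $t_0$,\\
(1) the homomorphism $R^1\pi_*\cF\lra R^1\pi_*\cF(D)$ is an isomorphism;\\
(2) if $\zeta\in H^0(C,\cF(D))$ vanishes on the light components and to order at least $N_0$ at the nodes joining them to the heavy ones, then $\zeta$ extends to a section of $\cF(D+iy)$ over $T'$ for all sufficiently large $i$.
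\end{lmm}

\pf We may assume that $T'$ is affine and that, over $T_0$, the divisor $D$ lies in the smooth part of the heavy components. Let $T_N\subset T'$ be the subscheme defined by $I^N$, and let $\cC_N$ be the family over it. Let $\mathcal J_N\subset\cO_{\cC_N}$ be the ideal of functions that vanish on the complement of the heavy components. It is the unit ideal away from the light components.

A node joining a heavy component to a light one has a local equation $uv=\delta$, with $\delta\in I$ and with $u$ a coordinate on the heavy branch. Where $v\neq0$, we have $u^N=\delta^N/v^N=0$. Hence $u^N\in\mathcal J_N$.

The divisor $y$ is ample on the union of the heavy components. By Serre's vanishing theorem, every coherent sheaf $\mathcal A$ on $\cC_N$ supported on this union satisfies
\begin{equation}\label{serre_e}
H^1\big(\mathcal A(iy)\big)=0\qquad\hbox{for}~i\gg0.
\end{equation}

(1) The homomorphism is surjective, since its cokernel is $R^1\pi_*$ of a sheaf with finite support on each fiber. By (\ref{serre_e}) for $\mathcal A=\mathcal J_N\cF$, every section of $\cF(D+iy)|_D$ over $T_N$ extends to $\cC_N$ if $i$ is large. Thus,
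$$H^1\big(\cC_N,\cF(iy)\big)\lra H^1\big(\cC_N,\cF(D+iy)\big)$$
is injective. The functor $R^1\pi_*$ commutes with base change, and $R^1\pi_*\cF(iy)=R^1\pi_*\cF$. It follows that the kernel of the homomorphism in (1) lies in $I^NR^1\pi_*\cF$ for every $N$. By Krull's intersection theorem, it vanishes near $t_0$.

(2) Take $N=N_0$. By assumption, $\zeta$ is a section of the image of $\mathcal J_N\cF(D)$ in $\cF(D)|_C$. Apply (\ref{serre_e}) to the kernel of the surjection onto this image. We find that $\zeta$ extends to a section $\zeta_N$ of $\cF(D_1)$ over $T_N$, where $D_1=D+iy$ and $i$ is large.

By (1) for $D_1$, the homomorphism $\pi_*\cF(D_1)\lra\pi_*(\cF(D_1)|_{D_1})$ is surjective near $t_0$. Its target is locally free, and so it has a right inverse $\varsigma$. Hence $\zeta_N=a+\varsigma(a')$, where $a$ is a section of $\cF$ over $T_N$ and $a'$ is a section of $\cF(D_1)|_{D_1}$ over $T_N$. The second summand extends to $T'$. The first is represented by $\tilde a\in K^0$ with $\phi(\tilde a)\in I^NK^1$. By (\ref{ar_e}), $\tilde a$ is congruent modulo $I$ to an element of $\ker\phi$. This gives a section over $T'$ which agrees with $\zeta_N$ modulo $I$, and therefore with $\zeta$ on $C$.\eop

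\subsection{Finite Determinacy}

\noindent
{\it Proof of Proposition~\ref{local_prp}:} Put $m'=\max(m,N_0)$ and $\lambda=m_1+(m'+1)k'$, where $k'$ is the largest valence of a heavy vertex of $\tau'$.

(1) The images of $p_1$ and $p_2$ have the form $(b,C,E_i,s_i)$, with the same $b$ and $C$. Let $Z_0\subset C$ be the union of the light components and of the $m'$th-order neighborhoods of all nodes and marked points on the heavy branches. The two maps agree on $Z_0$. This identifies $E_1|_{Z_0}$ with $E_2|_{Z_0}$, taking $s_1$ to $s_2$.

Trivialize this bundle on the part of $Z_0$ in the normalization of each heavy component, and use these trivializations to attach trivial bundles on the heavy components. We obtain a member $G$ of our bounded family, with identifications $G|_{Z_0}=E_i|_{Z_0}$. Choose a point of one of the charts $T$ representing $(C,G,s_1|_x)$, and let $E_0=G(m_1y)$ be the restriction of $\cE_0$ to its fiber. If $y$ meets $Z_0$, it does so at a special point, which is excluded. Thus, $E_0|_{Z_0}=E_i|_{Z_0}$.

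By $\lambda$-positivity, these identifications extend to homomorphisms $E_0\lra E_i$. They are injective, and their cokernels are supported at finitely many smooth unmarked points of the heavy components.

(2) Let $T'\lra T$ parametrize pairs of inclusions of bundles $\cE_0\subset\cG_1$ and $\cE_0\subset\cG_2$, with cokernels of these lengths supported at smooth unmarked points. Let $t_0\in T'$ be the point just constructed. The stack of such modifications is smooth over the stack of bundles by either projection, since its fibers are Quot schemes of torsion quotients on smooth curves. Hence $T'\lra T$ is smooth, and so are the two morphisms $T'\lra\fP$ defined by $\cG_1$ and $\cG_2$.

Let $D$ be the sum of the divisors of the determinants of the two inclusions. Then $\cG_i\subset\cE_0(D)$. The difference $s_1-s_2$ is a tuple of sections of $\cE_0(D)|_C$ vanishing on $Z_0$. By Lemma~\ref{ext_lmm}(2), after enlarging $D$ by a multiple of $y$ and shrinking $T'$, it extends to a tuple $\zeta$ of sections of $\cH(-Z)$ over $T'$, where $\cH=\cE_0(D)$.

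The homomorphisms
$$R^1\pi_*\cF\lra R^1\pi_*\cG_i(-Z)\lra R^1\pi_*\cH(-Z)$$
are surjective, and their composite is an isomorphism by Lemma~\ref{ext_lmm}(1). Thus, both are isomorphisms. It follows that, over an affine neighborhood of $t_0$, the homomorphism $\pi_*\cH(-Z)\lra\pi_*(\cH/\cG_i)$ has a right inverse $\varsigma_i$.

(3) If $\mathcal B$ is one of the bundles $\cG_1,\cG_2,\cH$, let $\mathcal N(\mathcal B)\lra T'$ be the scheme of $w$-tuples of sections of $\mathcal B$ that restrict to $e$ on $x$. The morphism
$$\varrho_i\colon\mathcal N(\cH)\lra\mathcal N(\cG_i),\qquad s\lra s-\varsigma_i(s\bmod\cG_i),$$
is the projection of a vector bundle and is the identity on $\mathcal N(\cG_i)$. The translation $s\lra s-\zeta$ is an automorphism of $\mathcal N(\cH)$ taking $s_1$ to $s_2$. None of these morphisms changes $s|_Z$.

Let $R$ be a small neighborhood of $z=(b,t_0,s_1)$ in $B\times_{P_\tau}\mathcal N(\cH)$. Define $\alpha_1$ by $s\lra\varrho_1(s)$ and $\alpha_2$ by $s\lra\varrho_2(s-\zeta)$. Stability and generation are open conditions, and so $\alpha_i$ takes values in $M_B(\bd_i)$ if $R$ is small. The morphisms $\alpha_i$ are smooth, because $\varrho_i$ and $T'\lra\fP$ are. Property (1) of the proposition holds by construction.

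(4) After an \'etale base change, choose a relative divisor $A$ in the smooth locus of $\cC$, disjoint from $x$ and $D$, such that $R^1\pi_*\cE_0(A-x)=0$. The bundle $K=\pi_*(\mathcal B(A)|_A)^{\oplus w}$ is the same for the three choices of $\mathcal B$. Let $\widetilde{\mathcal N}(\mathcal B)$ be the affine bundle over $T'$ of $w$-tuples of sections of $\mathcal B(A)$ that restrict to $e$ on $x$. Then $\mathcal N(\mathcal B)$ is the zero scheme of the polar-part morphism $\widetilde{\mathcal N}(\mathcal B)\lra K$.

The normal cone of $B\times_{P_\tau}\mathcal N(\cG_i)$ in $B\times_{P_\tau}\widetilde{\mathcal N}(\cG_i)$ is a subcone of $K$. It is the pullback of the relative intrinsic normal cone under the smooth surjection $K\lra\fE$. The projections $\varrho_i$ and the translation by $\zeta$ extend, by the same formulas, to smooth morphisms of the spaces $\widetilde{\mathcal N}$. They commute with the polar-part morphisms, since $\varsigma_i$ and $\zeta$ have no poles along $A$. Both cones therefore pull back to the normal cone of $B\times_{P_\tau}\mathcal N(\cH)$ in $B\times_{P_\tau}\widetilde{\mathcal N}(\cH)$. This is property (2).

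Finally, both homomorphisms in property (3) send a polar part along $A$ to the cohomology class of its restriction to the light components. There the bundles $E_1$ and $E_2$ have been identified, and so the two homomorphisms agree.\eop

\begin{thebibliography}{CMMP}

\bibitem[B]{B} K.~Behrend, {\it Gromov--Witten invariants in algebraic geometry}, Invent. Math. 127 (1997).

\bibitem[BF]{BF} K.~Behrend and B.~Fantechi, {\it The intrinsic normal cone}, Invent. Math. 128 (1997).

\bibitem[Br]{Br} M.~Brion, {\it Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).

\bibitem[CH]{CH} L.~Caporaso and J.~Harris, {\it Counting plane curves of any genus}, Invent. Math. 131 (1998).

\bibitem[CKM]{CKM} I.~Ciocan-Fontanine, B.~Kim, and D.~Maulik, {\it Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014).

\bibitem[CMMP]{CMMP} A.~Cobos Rabano, E.~Mann, C.~Manolache, and R.~Picciotto, {\it Desingularizations of sheaves and higher genus reduced invariants}, preprint, 2023.

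\bibitem[F]{F} W.~Fulton, {\it Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[GK]{GK} M.~Grinberg and D.~Kazhdan, {\it Versal deformations of formal arcs}, Geom. Funct. Anal. 10 (2000).

\bibitem[HL]{HL} Y.~Hu and J.~Li, {\it Genus-one stable maps, local equations, and Vakil--Zinger's desingularization}, Math. Ann. 348 (2010).

\bibitem[I]{I} E.~Ionel, {\it Genus-one enumerative invariants in $\P^n$ with fixed $j$-invariant}, Duke Math. J. 94 (1998).

\bibitem[Kl]{Kl} S.~Kleiman, {\it The transversality of a general translate}, Compositio Math. 28 (1974).

\bibitem[KST]{KST} M.~Kool, V.~Shende, and R.~Thomas, {\it A short proof of the G\"ottsche conjecture}, Geom. Topol. 15 (2011).

\bibitem[Kr]{Kr} A.~Kresch, {\it Cycle groups for Artin stacks}, Invent. Math. 138 (1999).

\bibitem[LT]{LT} J.~Li and G.~Tian, {\it Comparison of algebraic and symplectic Gromov--Witten invariants}, Asian J. Math. 3 (1999).

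\bibitem[L]{L} C.~Lian, {\it Degenerations of complete collineations and geometric Tevelev degrees of $\P^r$}, arXiv:2308.00046.

\bibitem[M]{M} C.~Manolache, {\it Virtual pull-backs}, J. Algebraic Geom. 21 (2012).

\bibitem[P]{P} R.~Pandharipande, {\it Counting elliptic plane curves with fixed $j$-invariant}, Proc. Amer. Math. Soc. 125 (1997).

\bibitem[R]{R} J.~Rennemo, {\it Universal polynomials for tautological integrals on Hilbert schemes}, Geom. Topol. 21 (2017).

\bibitem[RT]{RT} Y.~Ruan and G.~Tian, {\it A mathematical theory of quantum cohomology}, J. Differential Geom. 42 (1995).

\bibitem[Tz]{Tz} Y.-J.~Tzeng, {\it A proof of the G\"ottsche--Yau--Zaslow formula}, J. Differential Geom. 90 (2012).

\bibitem[V]{V} R.~Vakil, {\it The enumerative geometry of rational and elliptic curves in projective space}, J. Reine Angew. Math. 529 (2000).

\bibitem[X]{X} G.~Xu, {\it Reduced Gromov--Witten invariants without ghost bubble censorship}, arXiv:2604.13209.

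\bibitem[Z1]{Z1} A.~Zinger, {\it Enumerative vs. symplectic invariants and obstruction bundles}, arXiv:math/0201255.

\bibitem[Z2]{Z2} A.~Zinger, {\it Enumeration of genus-two curves with a fixed complex structure in $\P^2$ and $\P^3$}, J. Differential Geom. 65 (2003).

\bibitem[Z3]{Z3} A.~Zinger, {\it Enumeration of genus-three plane curves with a fixed complex structure}, arXiv:math/0203058.

\bibitem[Z4]{Z4} A.~Zinger, {\it Counting rational curves of arbitrary shape in projective spaces}, Geom. Topol. 9 (2005).

\bibitem[Z5]{Z5} A.~Zinger, {\it Standard vs. reduced genus-one Gromov--Witten invariants}, Geom. Topol. 12 (2008).

\end{thebibliography}

\end{document}
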